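\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\o}{{\mathcal O}}
\renewcommand{\a}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\map}{\dashrightarrow}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{CH}}

\begin{document}

\title{Specialization of zero cycles over regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $A$ be a regular local ring with residue field $k$ and quotient
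field $K$, and let $X$ be a proper $A$-scheme. We compare two invariants
of the fibers $X_K$ and $X_k$. The first is the set $X(K)/R$ of
{\it R-equivalence} classes \cite{manin}. It is obtained from $X(K)$ by
identifying $f(0)$ with $f(\infty)$ for every $f:\p^1_K\to X_K$.
The second is the Chow group of zero cycles.

If $\dim A=1$, reduction of points gives {\it specialization maps}
$$
X(K)/R\to X(k)/R\quad\mbox{and}\quad \ch_0(X_K)\to\ch_0(X_k),
$$
see \cite{ko04} and \cite[20.3]{fulton}. In general a regular system of
parameters connects $K$ to $k$ by a chain of discrete valuation rings,
and we define the specialization maps by composition.

Koll\'ar \cite{ko04} proved that these maps are bijective when $A$ is
Henselian of dimension one, $X$ is smooth and $X_k$ is {\it separably
rationally connected}, or {\it SRC} \cite[IV.3]{rcbook}.
(For $\ch_0$ he assumed that $k$ is perfect.) This paper extends his
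theorem to bases of any dimension.

\begin{defn}\label{indsm}
A regular local ring $A$ is {\it ind-smooth} if it contains a field, or
if there is a flat local homomorphism $V\to A$ with geometrically regular
closed fiber, where $V$ is a discrete valuation ring of mixed
characteristic. In the first case we let $V$ be the prime field.
By Popescu's theorem \cite[07GC]{stacks}, $A$ is a filtered colimit of
smooth $V$-algebras.
\end{defn}

Examples are all discrete valuation rings, all power series rings over
them, and all unramified regular local rings.

\begin{thm}\label{main}
Let $A$ be a Henselian, ind-smooth, regular local ring with residue
field $k$ and quotient field $K$. Let $X$ be a smooth proper $A$-scheme
such that $X_k$ is SRC.
\begin{enumerate}
\item The specialization map $X(K)/R\to X(k)/R$ is a bijection.
\item If $X$ is projective, the specialization map
$\ch_0(X_K)\to\ch_0(X_k)$ is an isomorphism.
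\end{enumerate}
\end{thm}

There is no restriction on $\dim A$ or on the field $k$. The inverse
maps are given by lifting, so the choice of parameters does not matter.

\begin{cor}
If, moreover, $k$ is algebraically closed, then $X(K)$ is a single
R-equivalence class. This holds, for instance, for every smooth Fano
scheme over ${\mathbb C}[[t_1,\dots,t_n]]$.
\end{cor}

For $\dim A=1$, the case of finite residue fields was studied in
\cite{ko-sz}, and the perfectness assumption of \cite{ko04} was removed
by L\"uders \cite{luders}. In higher dimension the closest result in the
literature seems to be that of Gille and Stavrova \cite{gs}. They prove
the analog of (\ref{main}.1) for reductive group schemes when $A$
contains a field.

If $\dim A=1$ then every $K$-point extends to a section, and the problem
is to lift curves from $X_k$. Koll\'ar's method for this works over any
Henselian local ring. If $\dim A\geq 2$, a $K$-point is only a rational
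section. Its graph can meet $X_k$ in a variety of dimension $\dim A-1$,
and this variety need not deform with $X_k$. The main new result is the
following moving lemma. It puts a rational section into a family whose
general member is regular at a given point.

\begin{thm}\label{moving}
Let $V$ be a field or a discrete valuation ring of characteristic $0$,
and $S$ a smooth integral $V$-scheme with generic point $\eta$.
Let $X\to S$ be smooth and proper with SRC fibers, $x$ a section over
$\eta$, and $s\in S$. After shrinking $S$ around $s$, there are a smooth
morphism $Z\to S$ with a section $\sigma$, an open set $U\subset Z$ and a
smooth $S$-morphism $\rho:U\to X$ such that
\begin{enumerate}
\item $\sigma(\eta)\in U$ and $\rho(\sigma(\eta))=x$;
\item there is an arc $\spec k(s)[[w]]\to Z_s$ through $\sigma(s)$, with
generic point in $U$, along which $\rho$ is constant.
\end{enumerate}
\end{thm}

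Such a family obviously exists over a modification of $S$ on which $x$ is
regular. We descend it to $S$ one coordinate at a time, in the spirit of
the induction in \cite{artin}. Each step contracts a family of curves.
The obstructions along these curves are killed by attaching rational
curves, as in \cite{kmm, ghs, ko04}. Here they must be attached along
whole divisors, and they degenerate at some points; this is dealt with in
Section 2. The remaining obstructions are killed by Serre vanishing in
Section 3.

\begin{rem}
Both parts of (\ref{main}) fail if $A$ is only normal. Let $Y$ be a smooth
projective unirational complex variety with a nonzero Brauer class
\cite{am}. Let $A$ be the Henselization at the vertex of a normal cone
over $Y$, and $X=Y_A$. The class is nonzero at the tautological $K$-point
and zero at every section.

I do not know whether (\ref{main}) holds for all ramified regular local
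rings. The proof uses coordinates on $S$ in an essential way.
\end{rem}

\section{Gluing and combs}

\begin{say}[Standard tools]\label{tools}
Algebraic spaces are assumed quasi-separated, but not separated.
We use the following facts.
\begin{enumerate}
\item Let $Y'\to Y$ be a flat morphism of integral Noetherian schemes.
A rational section of a proper $Y$-scheme is defined at the image of every
point where its pull back to $Y'$ is defined. Indeed, the closure of the
graph commutes with flat base change.
\item Let $R$ be an excellent ring, $\hat R$ its completion along an
ideal $I$, and $Y$ a proper $\hat R$-scheme. Every compatible system of
morphisms from the $Y\otimes R/I^j$ to a Noetherian algebraic space comes
from a unique morphism defined on $Y$. This follows from
\cite[Thm.~1.1]{hr} and Grothendieck's existence theorem, since $\hat R$
is excellent \cite{kurano}.
\item In the same situation, finitely presented data over $\hat R$ can be
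replaced by data over the Henselization of $(R,I)$ with the same reduction
modulo $I$ \cite[0AH5]{stacks}.
\end{enumerate}
\end{say}

We write $R\{\ep\}\subset R[[\ep]]$ for the Henselization of $R[\ep]$
along $(\ep)$. The next lemma is a familiar rescaling trick; compare
\cite{elkik}.

\begin{lem}\label{rescale}
Let $R$ be a Noetherian domain, $0\neq\delta\in R$ and
$y\in \ep R[1/\delta]\{\ep\}$. Then $y(\delta^N\ep)\in\ep R\{\ep\}$ for all
$N\gg0$.
\end{lem}

\begin{proof}
The element $y$ comes from an \'etale $R[1/\delta][\ep]$-algebra $R'$ with
$R'/\ep R'=R[1/\delta]$. Choose algebra generators
$y=y_1,\dots,y_m\in\ep R'$. They satisfy equations
$y_i=c_i\ep+\ep^2P_i(\ep,y_1,\dots,y_m)$ with coefficients in
$R[1/\delta]$. After substituting $\delta^N\ep$ for $\ep$, the coefficients
are in $R$. By Hensel's lemma the new system has a solution in
$\ep R\{\ep\}$, and it has only one solution in $R[1/\delta][[\ep]]$.
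\end{proof}

\begin{say}[Gluing]\label{glue}
Let $Z$ and $W$ be smooth schemes of finite type over a Noetherian base,
$U\subset Z$ an open set and $\psi:U\to W$ an \'etale morphism.
Let
$$
\cX=Z\cup_UW
$$
be the quotient of $Z\amalg W$ by the \'etale equivalence relation generated
by $u\sim\psi(u)$. It is a smooth algebraic space which contains $W$ as an
open subspace. The map $Z\to\cX$ is \'etale and the preimage of $W$ is $U$.
\end{say}

\begin{lem}\label{curves}
In (\ref{glue}), let the base be a field $\kappa$ and let $W$ be proper.
Let $\alpha:\spec\kappa[[w]]\to Z$ be an arc with generic point in $U$,
so that $\psi\circ\alpha$ extends to an arc in $W$.
\begin{enumerate}
\item There is an integer $e\geq 0$ with the following property.
If $f_0:\p^1\to W$ agrees with $\psi\circ\alpha$ to high enough order at
$0$, then there is an $f:\p^1\to\cX$ which equals $f_0$ outside $0$, has
the same $1$-jet as $\alpha$, and satisfies
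$f^*T_{\cX}\supset f_0^*T_W(-e\cdot 0)$.
\item If $\kappa$ is algebraically closed and $W$ is SRC, there is an
$f:\p^1\to\cX$ with the same $1$-jet as $\alpha$ and with
$H^1(\p^1,f^*T_{\cX}(-2))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\psi$ is a local homeomorphism on $\kappa((w))$-points. Hence
$f_0$ lifts to an arc $\alpha'$ in $Z$ close to $\alpha$, and the pole
order of $(d\psi)^{-1}$ is the same along both arcs. Since $\psi$ is
\'etale, $\alpha'$ is defined over $\kappa\{w\}$. It therefore glues with
$f_0|_{\p^1\setminus 0}$. This proves (1).

Let $q\in W$ be the origin of $\psi\circ\alpha$. Fix $N$ and consider the
maps $f_0$ with $f_0(0)=q$ and $H^1(f_0^*T_W(-N))=0$. Their reductions
modulo $w^N$ form an open subset of the space of jets at $q$, invariant
under scaling of $w$. It contains the constant jet: take a very free curve
through $q$ \cite[IV.3.9]{rcbook} and compose with $w\mapsto w^N$. So it
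contains every jet. Now (2) follows from (1) by taking $N\geq e+2$ large.
\end{proof}

By a {\it cover} we mean a finite, flat, generically \'etale morphism
$C\to\p^1_k$, where $C$ is a local complete intersection (lci) curve.
Its fibers over $0$ and $\infty$ are denoted by $C_0$ and $C_\infty$.
The next lemma is the lifting argument of \cite{ko04}, in the form that
we need.

\begin{lem}\label{lift}
Let $A$ be a Noetherian Henselian local ring with residue field $k$.
Let $\cX$ be a smooth algebraic space of finite type over $A$, and
$W\subset\cX$ an open subscheme which is proper over $A$, with $W_k$ SRC.
Let $C$ be a cover, and $g:C\to\cX_k$, $g_0:C\to W_k$ morphisms which
agree outside $C_0$. For $i=0,\infty$ let $\Gamma_i\to\cX$ be a lift of
$g|_{C_i}$ with $\Gamma_i$ finite and flat over $A$.

Then there are a flat projective $A$-curve $\cC$ and a morphism
$\cC\to\cX\times\p^1$ whose fibers over $0$ and $\infty$ are $\Gamma_0$ and
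$\Gamma_\infty$. The curve $\cC_k$ is a comb with handle $C$ whose teeth
are contracted in $\p^1$.
\end{lem}

\begin{proof}
By a limit argument we may assume that $A$ is excellent. Embed $C$ in
$\p^n$ with $n\geq3$, and lift $C_i\to\p^n$ to $\Gamma_i$. The normal
bundles $N$ and $N'$ of $C$ in $W_k\times\p^n\times\p^1$ and in
$\cX_k\times\p^n\times\p^1$ agree outside $C_0$. Fix $e$ with
$N(-eC_0)\subset N'$. Choose a finite set $\Sigma$ of smooth points of $C$
which contains all smooth points of $C$ over $0$ and $\infty$. Take it so
large that $\o_C(\Sigma-(e+1)C_0-C_\infty)$ has a section which is nonzero
at all generic points.

By \cite[Thm.~16]{ko04} there is a comb
$C^*\subset W_k\times\p^n\times\p^1$ over $k$ with handle $C$ and with the
following properties. Its teeth are smooth rational curves, contained in
fibers over $\p^1$ and attached at smooth points outside $\Sigma$.
Its normal bundle $N_{C^*}$ is globally generated, and
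$H^1(C^*,N_{C^*}(-\Sigma))=0$.

No tooth lies over $0$ or $\infty$. Replacing $g_0$ by $g$, we get an
unramified map $C^*\to\cX_k\times\p^n\times\p^1$ with normal bundle
$N'_{C^*}$. There is a generic isomorphism
$$
N_{C^*}|_C(-\Sigma)\to N'_{C^*}|_C(-C_0-C_\infty),
$$
and $N'_{C^*}$ is globally generated on the teeth. Hence
$$
H^1(C^*,N'_{C^*}(-C_0-C_\infty))=0.
$$
This group contains the obstructions to deforming the curve and the map
with prescribed fibers over $0$ and $\infty$. So there is a formal
solution. A formal deformation of a projective curve is algebraic, and we
conclude by (\ref{tools}.2--3).
\end{proof}

\section{Attaching teeth along divisors}

In this section and the next, $V$, $S$, $X$ and $x$ are as in
(\ref{moving}). We assume that $S$ is affine and fix an \'etale morphism
$z=(z_1,\dots,z_n):S\to\a^n_V$. Unlabeled products are over $V$.
A {\it modification} is a normal integral scheme $T$ with a projective
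birational morphism to $S$. Its generic point is also denoted by $\eta$.

\begin{defn}\label{chart}
A {\it chart} over a modification $T$ consists of
\begin{enumerate}
\item an integral scheme $Z$, smooth, separated and of finite type over
$T\times S$;
\item a lift $\sigma:T\to Z$ of the graph $T\to T\times S$;
\item a rational map $\rho:Z\map X$ over the second factor $S$.
\end{enumerate}
Let $U\subset Z$ be the largest open set on which $\rho$ is defined and the
induced map to $T\times X$ is smooth. We require that $\sigma(\eta)\in U$
and $\rho(\sigma(\eta))=x$.

For $t\in T$ let $Z_t$ be the connected component through $\sigma(t)$ of
the fiber of $Z\to T\times S$. The chart is {\it full} if $U$ meets every
$Z_t$. It is {\it quasi-affine} if $Z\to T$ is quasi-affine. We write
$\hat Z$ for the completion along $\sigma$, and set
$\Theta:=\sigma^*T_{Z/T\times S}$.
\end{defn}

\begin{defn}\label{enlarge}
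An {\it enlargement} of a chart $Z$ consists of
\begin{enumerate}
\item a vector bundle $\Lambda$ on $T$, a full chart $(Z',\sigma',\rho')$
and an \'etale morphism $Z'\to Z\times_T\Lambda$ over $T\times S$ which
takes $\sigma'$ to $(\sigma,0)$;
\item a closed subset $H\subsetneq T$ and a morphism
$\tau:\hat Z'|_{T\setminus H}\to\hat Z$ over $T\times S$.
\end{enumerate}
We require that $\tau$ agree with the projection over the zero section of
$\Lambda$, and that $\rho\circ\tau=\rho'$ over $\eta$.

The differential of $\tau$ is a map
$(1,\theta):\Theta\oplus\Lambda\to\Theta$, defined on $T\setminus H$. Set
$$
\Theta^+:=\Theta+\theta(\Lambda)\subset\Theta_\eta .
$$
This is a coherent sheaf on $T$ which equals $\Theta$ outside $H$.

An enlargement of $Z'$ gives a new enlargement of $Z$: add the bundles,
take the union of the closed sets and compose the maps $\tau$.
The new sheaf $\Theta^+$ contains the old one.
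\end{defn}

\begin{say}[Setting]\label{setting}
Let $\pi:T\to T'$ be a morphism of modifications whose fibers have dimension
at most 1. Let $D\subset T$ be an effective Cartier divisor such that
\begin{enumerate}
\item $\o_T(D)$ is $\pi$-ample and $\pi$-generated;
\item for some ample line bundle $L$ on $T$, there is a section $a$ of
$L(D)$ with no zeros on $D$.
\end{enumerate}
Then every curve contracted by $\pi$ meets $D$ in a nonempty finite set.
\end{say}

\begin{prop}\label{kill}
In the setting (\ref{setting}), let $Z$ be a full quasi-affine chart over
$T$ and $t_0\in T$. Then $Z$ has an enlargement such that $H$ is disjoint
from $D\cup\{t_0\}$ and $R^1\pi_*\Theta^+(-D)=0$.
\end{prop}

Replacing $t_0$ by a specialization, we may assume that it is closed.
The proposition is proved by repeated use of the following lemma.

\begin{lem}\label{tooth}
In the situation of (\ref{kill}), let $C$ be a $1$-dimensional irreducible
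component of $\pi^{-1}(t')$, where $t'\in T'$ is closed. There are
infinitely many closed points $c\in C$ for which $\Theta_c$ has a basis
$v_1,\dots,v_r$ with the following property.

For every $i$, every $g_0\in\m_c\subset\o_{T,c}$ and every $\nu\geq1$ there
is a quasi-affine enlargement, with $H$ disjoint from $D\cup\{t_0\}$, such
that $v_i\in h\cdot\Theta^+_c$ for some $h\equiv g_0 \bmod \m_c^\nu$.
\end{lem}

\begin{proof}
{\it Step 1: the teeth.}
Let $\xi$ be the generic point of $C$. Choose an affine neighborhood $Z^0$
of $\sigma(\xi)$ on which $T_{Z/T\times S}$ has a basis $v_1,\dots,v_r$.
As $Z$ is full, $U$ contains the generic point of $Z_\xi$. So there is a
morphism $y:Z^0\to\a^m$ such that $(\rho,y)$ defines an \'etale map
$$
U^0\to W:=T\times X\times\p^m
$$
on an open set $U^0\subset U\cap Z^0$ which meets $Z_\xi$.
Set $\cX=Z^0\cup_{U^0}W$. It is smooth over $T\times S$, and $T_{\cX}$
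denotes its relative tangent bundle.

Over the algebraic closure of $k(\xi)$, take an arc in $Z_\xi$ through
$\sigma(\xi)$ with tangent vector $v_i$ and generic point in $U^0$.
By (\ref{curves}.2) there is a rational curve $f$ in the fiber of $\cX$
with the same 1-jet and with $H^1(f^*T_{\cX}(-2))=0$. The functor
$\operatorname{Hom}_{T\times S}(\p^1,\cX)$ is an algebraic space
\cite[Thm.~1.2]{hr}, and by the vanishing it is smooth over the space of
1-jets at $[f]$. We thus obtain an affine \'etale $M\to Z^0$, whose image
contains $\sigma(\xi)$, and morphisms
$$
f_i:M\times\p^1\to\cX
$$
over $T\times S$. The 1-jet of $f_i$ at $0$ is $v_i$, and
$H^1(f_i^*T_{\cX}(-2))=0$ on every fiber.

For infinitely many closed points $c\in C$, the point $p=\sigma(c)$ has a
preimage $p'\in M$ with the same residue field; compare
\cite[Lem.~14]{ko04}. If $k(t')$ is finite, this follows from Chebotarev's
theorem. Otherwise, over a dense open subset of $C$, the coordinate ring of
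a component of $M\times_Z\sigma(C)$ is generated by one nonconstant
function. The points where its value lies in $k(t')$ will do.
Fix such a point $c\notin D\cup\{t_0\}$, and fix $i$, $g_0$ and $\nu$.

\smallskip
{\it Step 2: the divisor.}
By Zariski's main theorem $M$ is open in a scheme $\bar M$ which is finite
over $Z$. The pull back of $L$ is ample on $Z$ and on $\bar M$. Let $1_D$
be the canonical section of $\o_T(D)$. For a suitable $e$ there is a
$b\in H^0(\bar M,L^e)$ such that
$$
g:=a^e+1_D^e\, b
$$
is congruent to $g_0$ modulo $\m_{p'}^\nu$, in some trivialization, and is
nonzero at all other points over $p$ and over $\sigma(t_0)$. We may also
assume that $L^e$ is generated by sections $b_1,\dots,b_l$.

Set $Z^1=Z\times\a^1$, with coordinate $\lambda$, and identify $Z$ with
$Z\times0$. Let $\cH\subset Z^1$ be the scheme theoretic image of
$$
\bar{\cH}:=\Bigl(g+1_D^e\sum_{j=1}^l\lambda^jb_j=0\Bigr)
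\subset\bar M\times\a^1 .
$$
Then $\cH\to Z$ has finite fibers, and $H:=\sigma^{-1}(\cH)$ is disjoint
from $D\cup\{t_0\}$. The scheme theoretic fiber of the finite map
$\bar{\cH}\to Z^1$ over $p$ is $p'\cong p$. So this map is a closed
embedding over a neighborhood of $p$. Comparing completions, we see that
$\cH$ is defined near $p$ by one equation $h$, which can be chosen with
$\sigma^*h\equiv g_0\bmod\m_c^\nu$.

Choose $\delta\in H^0(Z^1,L^{e'})$ such that $(\delta\neq0)=\spec R$ is a
small affine neighborhood of $p$. Thus $\spec R$ projects to $Z^0$,
$\cH\cap\spec R=\spec R/h$, and $\spec R/h\to Z^0$ lifts to $M$.

\smallskip
{\it Step 3: smoothing over $R$.}
Let
$$
Y:=(hw_1=\ep w_0)\subset\spec R[\ep]\times\p^1,\qquad w:=w_1/w_0 .
$$
The Cartier divisor $Y_0=(\ep=0)$ is the union of $\spec R\times0$ and
$\spec R/h\times\p^1$. The projection to $Z^0$ and the map $f_i$ glue to
$F:Y_0\to\cX$. The sequence
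$$
0\to f_i^*T_{\cX}(-1)\to F^*T_{\cX}\to F^*T_{\cX}|_{\spec R}\to0
$$
shows that $H^1(Y_0,F^*T_{\cX})=0$. So $F$ extends, over $T\times S$, to
all infinitesimal neighborhoods of $Y_0$. By (\ref{tools}.2--3) it extends
to $Y\otimes_{R[\ep]}R\{\ep\}$. The generic point goes to $W$, and
projecting to $X$ we get a rational map
$$
\rho':\spec R\{\ep\}\map X .
$$
Over $h\neq0$ we have $Y=\spec R[1/h][\ep]$. Since $Z^0\to\cX$ is \'etale,
$F$ lifts to
$$
\tau:\spec R[1/h]\{\ep\}\to Z^0 .
$$
This is the projection for $\ep=0$, and $\rho\circ\tau=\rho'$.
The vector field $\partial F/\partial w|_{w=0}$ is regular on $\spec R$ and
equals $v_i$ modulo $h$. Since $\ep=hw$, we obtain
$$
\partial\tau/\partial\ep|_{\ep=0}=v_i/h+(\mbox{regular on }\spec R).
\eqno{(*)}
$$

\smallskip
{\it Step 4: extension across $\delta=0$.}
Let $\ep'$ be the tautological coordinate on the total space of
$L^{-e'N}$, and substitute $\ep=\delta^N\ep'$. Set
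$\Lambda=\o_T\oplus L^{-e'N}$, with coordinates $(\lambda,\ep')$.
This identifies $\spec R[\ep]$ with an open subset of $Z\times_T\Lambda$.
The map $\rho'$ is defined over a finite extension of its function field,
generated by finitely many elements of $\ep R\{\ep\}$. Let $Z'$ be the
\'etale locus of the normalization of $Z\times_T\Lambda$ in this extension.
It is quasi-affine over $T$.

Cover $Z^1$ by finitely many open sets $\spec R_j$ on which $L$ is trivial.
By (\ref{rescale}), for $N\gg0$ the above generators lie in every
$R_j\{\ep'\}$. These rings are normal, so we get sections of the
normalization over the Henselizations of $Z\times_T\Lambda$ along $\ep'=0$.
The normalization is normal and finite over a normal scheme, so it is
\'etale along such a section. Thus $Z^1=(\ep'=0)$ lifts to $Z'$, and this
defines $\sigma'$.

Next cover $Z^1\setminus\cH$ by finitely many such sets $\spec R_j$, each
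projecting into an affine open subset of $Z$. Apply (\ref{rescale}) to the
coordinates of $\tau$, minus their constant terms. For $N\gg0$ we find that
$\tau$ extends to each $\spec R_j\{\ep'\}$. So $\tau$ is defined on the
completion of $Z'$ along $Z^1\setminus\cH$.

By (\ref{tools}.1), $\rho'=\rho\circ\tau$ is defined at every point of
$Z^1\setminus\cH$ over $U$. The map to $T\times X$ is smooth there, since
its restriction to $Z^1$ is. These points include $\sigma'(\eta)$.
They also include the generic point of $Z_t\times\a^1$ for every $t$,
because $\cH\to Z$ has finite fibers. Hence $Z'$ is a full chart and we have
an enlargement. As $\delta$ is a unit at $p$, formula $(*)$ gives
$v_i\in\sigma^*h\cdot\Theta^+_c$.
\end{proof}

\begin{say}[Proof of (\ref{kill})]
Start with $Z'=Z$ and enlarge repeatedly, keeping $Z'$ quasi-affine and $H$
disjoint from $D\cup\{t_0\}$. Since $H$ misses $D$, it is finite over $T'$.
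So each step induces a surjection on the coherent sheaves
$R^1\pi_*\Theta^+(-D)$. By the Noetherian property it is enough to show
that, if this sheaf is nonzero, the next surjection can be made to have a
nonzero kernel.

Let $t'$ be a closed point of the support and $F=\pi^{-1}(t')$ the scheme
theoretic fiber. The fiber of the sheaf at $t'$ is
$H^1(F,\Theta^+(-D)|_F)$. On each 1-dimensional component of $F$ choose a
point outside $H\cup D$ as in (\ref{tooth}), applied to $Z'$. The complement
of these points in $F$ is affine, so the cohomology group is generated by
principal parts at these points.

At such a point $c$, the images $\bar v_i$ of the $v_i$ under $d\tau$
generate $\Theta_c=\Theta^+_c$. Hence, for some $c$ and $i$, a principal
part $\phi\bar v_i/g_0$ has nonzero class. Here $\phi\in\o_{T,c}$, and
$g_0\in\m_c$ restricts to a parameter of $\o_{F,c}$. Apply (\ref{tooth})
with $\nu$ so large that $h$ and $g_0$ differ by a unit in $\o_{F,c}$.
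In the new sheaf $\Theta^+$ the section $\bar v_i$ is divisible by $h$.
Thus the principal part becomes zero.\qed
\end{say}

\section{Moving rational sections}

\begin{defn}\label{arcs}
An {\it arc} in a modification $T$ is a $V$-morphism
$\beta:\spec\kappa[[w]]\to T$, where $\kappa$ is a field over $V$.
A {\it lifting} of $\beta$ to a chart $Z$ is an arc $\alpha$ in $Z$ such that
\begin{enumerate}
\item $\alpha(0)=\sigma(\beta(0))$ and the generic point of $\alpha$ lies
in $U$;
\item the projection of $\alpha$ to $T$ is $\beta$, and its projection to
$S$ is constant.
\end{enumerate}
The lifting is {\it level} if $\rho\circ\alpha$ is constant, that is, if it
comes from $X(\kappa)$.

A chart is full if and only if every arc has a lifting. For one direction
use constant arcs. For the other, note that the sections of a smooth
$\kappa[[w]]$-scheme through a given $\kappa$-point are Zariski dense near
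that point.

We call $T$ {\it good} if every arc in $T$ has a level lifting to some full
quasi-affine chart. Charts can be pulled back, keeping the connected
component of the section. So a modification which dominates a good one is
good.
\end{defn}

Our aim is to show that $S$ itself is good. The next result moves a chart
down along $\pi$, at the cost of fullness.

\begin{prop}\label{descend}
Let $\pi:T\to T'$ be a morphism of modifications with fibers of dimension at
most $1$, and let $D$ satisfy (\ref{setting}.1). Let $T'_0\subset T'$ be the
open set over which $\pi$ is an isomorphism. Let $Z$ be a full chart over
$T$ with an enlargement such that $H\cap D=\emptyset$ and
$R^1\pi_*\Theta^+(-D)=0$.

Then there is a chart $Z^\flat$, affine over $T'$, such that the following
hold for every arc $\beta$ in $T$ whose generic point lies over $T'_0$.
\begin{enumerate}
\item The arc $\pi\circ\beta$ has a lifting to $Z^\flat$.
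\item If $\beta(0)\notin H$ and $\beta$ has a level lifting to $Z$, then
$\pi\circ\beta$ has a level lifting to $Z^\flat$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it Step 1: a formal chart without obstructions.}
For $l\geq0$, the scheme $Z'':=Z\times_T\Lambda(lD)$ is a full chart, with
$\rho$ pulled back from $Z$. Over $T\setminus(H\cup D)$, the map $\tau$ and
the projection to $\Lambda$ define an isomorphism $\hat Z'\cong\hat Z''$,
compatible with the maps to $X$. Glue $\hat Z'|_{T\setminus D}$ and
$\hat Z''|_{T\setminus H}$ along it. We get a formal scheme ${\mathcal Z}$,
formally smooth over $T\times S$. Its relative tangent bundle $\cG$ along
$T$ sits in an exact sequence
$$
0\to{\mathcal K}(lD)\to\cG\to\Theta^+\to0,
\qquad{\mathcal K}:=\theta^{-1}(\Theta)\subset\Lambda .
$$
For $l\gg0$ this gives $R^1\pi_*\cG(-D)=0$. By Castelnuovo--Mumford
regularity, $R^1\pi_*\cG=0$ and $\cG$ is $\pi$-generated.

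\smallskip
{\it Step 2: a map from a negative bundle.}
Choose a very ample line bundle $N$ on $T'$ such that $\pi_*\cG\otimes N$ is
globally generated and $H^1(T',\pi_*\cG\otimes N^j)=0$ for all $j\geq1$.
Let $E=E_1\oplus E_2$, where the $E_i$ are sums of copies of $N^{-1}$ with
surjections
$$
\ell:E_1\to\o_{T'}^n\quad\mbox{and}\quad\pi^*E_2\to\cG .
$$
Extend $\ell$ by zero on $E_2$, and view $E$ as a scheme.

Let $R=H^0(E,\o_E)$, let $I\subset R$ be the ideal of elements of positive
degree, and $\hat R$ the $I$-adic completion. As $N$ is globally generated,
$R$ is of finite type over $V$, the map $E\to\spec R$ is projective, and $I$
cuts out the zero section. Also $\spec R/I=S$. Since $z$ is \'etale, the map
$z+\ell:\spec R\to\a^n$ lifts to a map $\spec\hat R\to S$ which is the
identity modulo $I$. We use this map to $S$ from now on. Set
$$
E_{\hat R}:=E\times_{\spec R}\spec\hat R
\quad\mbox{and}\quad Y:=E_{\hat R}\times_{T'}T .
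$$
These schemes are proper over $\hat R$, normal and connected. The $I$-adic
completion $\hat Y$ is the completion of $\pi^*E$ along the zero section.

We construct a morphism $\Phi:\hat Y\to{\mathcal Z}$ over $T\times S$ order
by order. The obstruction in order $j\geq1$ lies in
$$
H^1(T,\cG\otimes\pi^*\operatorname{Sym}^jE^*)
=H^1(T',\pi_*\cG\otimes\operatorname{Sym}^jE^*)=0 .
$$
In order 1 we let $\Phi$ be the chosen surjection on $\pi^*E_2$. As $\ell$ is
also surjective, $\Phi$ is surjective on the normal bundles of $T$.
Over a small affine open set $\spec O\subset T$, it is therefore a
coordinate projection of formal power series rings over $O$. Let
$O[[\mathbf y]]$ be the ring of $\hat Y$ there. Then $\Phi$ gives a flat
morphism $\Phi_O$ from $\spec O[[\mathbf y]]$ to $Z'$ or to $Z''$.

\smallskip
{\it Step 3: algebraization.}
Pull back the closure of the graph of $\rho'$, respectively $\rho$, by
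$\Phi_O$. By flatness we get the closure of the graph of a rational map
$\spec O[[\mathbf y]]\map X$. These rational maps agree on the completion
over $\eta$. So the closures define a closed formal subscheme of the
completion of $Y\times_SX$. By Grothendieck's existence theorem they all
come from one closed subscheme $\Gamma\subset Y\times_SX$.

Call a point of $\spec O[[\mathbf y]]$ {\it ordinary} if it lies over $T'_0$
and $\Phi_O$ maps it to the open set $U$ of the chart. The map
$\spec O[[\mathbf y]]\to Y$ is flat, so $\Gamma\to Y$ is an isomorphism near
the image of every ordinary point. Over $T'_0$ we have $Y=E_{\hat R}$.
We get a morphism to $X$ from an open subset of $E_{\hat R}$ which contains
the images of all ordinary points.

By Popescu's theorem $\hat R$ is a filtered colimit of smooth $R$-algebras
$R_i$. For large $i$, the map to $S$, the open subset and its morphism to $X$
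descend to $E_{R_i}$. Let $Z^\flat$ be the connected component of $E_{R_i}$
to which $E_{\hat R}$ maps, with the section given by $R_i\to\hat R\to R/I$.
It is affine over $T'$. It is smooth over $T'\times\a^n$ because $\ell$ is
surjective, hence it is smooth over $T'\times S$.

At an ordinary point, the derivations of $O[[\mathbf y]]$ in the directions
of $\ker\ell$ map onto the relative tangent space of the chart, and so onto
$T_{X/S}$. Therefore $Z^\flat\map T'\times X$ is smooth at the image of every
ordinary point. The generic point of the zero section is ordinary and is
mapped to $x$. Thus $Z^\flat$ is a chart.

Finally, the arc $\beta$ has a lifting $\alpha$ to $Z'$ if
$\beta(0)\notin D$, and to $Z''$ if $\beta(0)\notin H$. In case (2) we take
a level lifting to $Z\subset Z''$. Since $\Phi$ is a coordinate projection,
$\alpha$ comes from an arc in $\spec O[[\mathbf y]]$ which starts on the zero
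section. Its generic point is ordinary, and its image in $Z^\flat$ is the
required lifting.
\end{proof}

Fullness is recovered by moving along the fibers of a smooth morphism.

\begin{prop}\label{step}
In the setting (\ref{setting}), let $T'\to P$ be a smooth affine morphism of
relative dimension $1$, with $P$ of finite type over $V$. Assume that
$T'\setminus T'_0$ meets every fiber in a finite set. If $T$ is good, then
so is $T'$.
\end{prop}

\begin{proof}
For every arc $\beta$ in $T'$ there are infinitely many arcs with the same
origin and the same image in $P$. Choose one whose generic point lies in
$T'_0$, and lift it to an arc $\tilde\beta$ in $T$.

Fix an arc $\beta_0$ in $T'$. Take a full quasi-affine chart over $T$ in
which $\tilde\beta_0$ has a level lifting. Apply (\ref{kill}) with
$t_0=\tilde\beta_0(0)$, and then (\ref{descend}), to get $Z^\flat$. Consider
$$
T'\times_PZ^\flat\to T'\times S,
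$$
where we use the first factor and the map $Z^\flat\to S$. This is a base
change of $Z^\flat\to P\times S$, so it is smooth. Give it the section
$(\mathrm{id},\sigma^\flat)$ and pull back $\rho^\flat$ from $Z^\flat$.
The connected component of the section is a chart, affine over $T'$.
Its open set $U$ contains the preimage of the one in $Z^\flat$.

For any $\beta$, let $\alpha$ be a lifting of $\pi\circ\tilde\beta$ to
$Z^\flat$. Then $(\beta,\alpha)$ is a lifting of $\beta$ to the new chart,
which is therefore full. For $\beta=\beta_0$ we can choose $\alpha$ level.
\end{proof}

It remains to produce the setting (\ref{setting}). We need a rational
function which is nonconstant on all the curves to be contracted.

\begin{lem}\label{pencil}
Let $F'/F$ be a function field in one variable and $u_1,\dots,u_r\in F'$.
For a valuation $v$ of $F'$, call a unit of $v$ {\rm $v$-transcendental} if
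its residue is transcendental over the residue field of $v|_F$.
There is a $u\in F'$ which is $v$-transcendental for every $v$ for which
some $u_i$ is.
\end{lem}

\begin{proof}
By induction we may assume that $r=2$, and that both $u_i$ are transcendental
over $F$. Consider the pencil of curves of bidegree $(2,2)$ on
$\p^1\times\p^1$ given by
$$
\Psi(y_1,y_2)=\frac{y_1^2+y_2^2}{1+y_1y_2+y_1^2y_2^2}.
$$
Over any field, the numerator and the denominator are linearly independent
on every fiber of the two projections. So no member contains a fiber.
Set $u=\Psi(u_1^e,u_2)$ with $e>2[F':F(u_2)]$.

Assume that some $u_i$ is $v$-transcendental. Let $\kappa'$ be the residue
field of $v$, and $\kappa$ the algebraic closure in $\kappa'$ of the residue
field of $v|_F$. If $(\bar u_1^e,\bar u_2)$ lies on a member of the pencil
defined over $\kappa$, then both coordinates are transcendental and
$$
e\leq[\kappa':\kappa(\bar u_1^e)]\leq2[\kappa':\kappa(\bar u_2)]
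\leq2[F':F(u_2)].
$$
This is a contradiction, so $u$ is $v$-transcendental. (The trivial valuation
shows that $u$ is well defined.)
\end{proof}

\begin{say}[Proof of (\ref{moving})]
Let $T_0$ be a modification on which $x$ is a morphism. The component of
$T_0\times X$ containing the graph of $x$ is a chart in which every arc has
a level lifting. Apply (\ref{descend}) with $\pi=\mathrm{id}$,
$D=H=\emptyset$ and $\Lambda=0$. This shows that $T_0$ is good.

Set $S_j=\spec V[z_{j+1},\dots,z_n]$ and $B_0=T_0$. For $j=1,\dots,n$ we
construct projective birational morphisms $B_j\to S_j$, with $B_j$ normal,
such that the modification $T_j:=S\times_{S_j}B_j$ is good.

Assume that we have $B_j$ for some $j<n$. Embed it in a projective space over
$V$. Apply (\ref{pencil}) to the function fields of $B_j$ and $S_{j+1}$ and
to all ratios of the coordinates. Let $B'\subset B_j\times\p^1$ be the closure
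of the graph of $u$. By flattening \cite[I.5.2.2]{rg}, there is a normal
$B_{j+1}$, projective and birational over $S_{j+1}$, such that the strict
transform $B''$ of $B'$ is flat over $B_{j+1}$.

We claim that $B''\to B_{j+1}\times\p^1$ is quasi-finite. Otherwise $u$ is
constant on a component $C$ of the fiber over some $b\in B_{j+1}$. Choose a
valuation ring $O$ of the function field of $B_{j+1}$ with center $b$ and
with residue field algebraic over $k(b)$. By flatness, $B''_O$ is integral.
Take a valuation $v$ of its function field centered at a point of the closed
fiber over the generic point of $C$. Then some ratio of coordinates is
$v$-transcendental, while $u$ is not. This proves the claim.

Set $T^*=B''$ if $j=0$ and $T^*=S\times_{S_j}B''$ if $j>0$. Set $T'=T_{j+1}$
and $P=\a^j\times B_{j+1}$, with coordinates $z_1,\dots,z_j$ on $\a^j$.
Then $T'\to P$ is smooth and affine of relative dimension 1. The scheme $T^*$
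is projective and birational over both $T_j$ and $T'$. By the claim,
$T^*\to P\times\p^1$ is quasi-finite. Hence $T^*\to T'\times\p^1$ is finite.

Let $M$ be an ample line bundle on $T'$, generated by sections
$m_1,\dots,m_r$. Let $Q\to T'$ be the $\p^1$-bundle compactifying the total
space of $M$, with homogeneous coordinates $q_0\in H^0(\o_Q(1))$ and
$q_1\in H^0(\o_Q(1)\otimes M)$. Let $T$ be the normalization of the closure
in $T^*\times_{T'}Q$ of the graph of
$$
q_1/q_0=m_1u+m_2u^2+\cdots+m_ru^r .
$$
The $m_i$ have no common zero, so this equation defines a hypersurface in
$Q\times\p^1$ which is finite over $Q$. Therefore $T\to Q$ is finite.
The conditions of (\ref{setting}) hold with
$$
D=(q_0=0),\qquad L=\o_Q(1)\otimes M^2,\qquad a=q_1^2 .
$$
Since $T^*\to P\times\p^1$ is quasi-finite, every fiber of $T'\to P$ has only
finitely many points over which $T^*\to T'$ is not finite or $u$ takes the
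value $\infty$. As $T'$ is normal, all other points lie in $T'_0$.
Now $T$ is good because it dominates $T_j$. So $T_{j+1}$ is good by
(\ref{step}).

At the end $B_n=\spec V$, and thus $T_n=S$ is good. Take a chart over $S$ in
which the constant arc at $s$ has a level lifting. Its restriction to the
diagonal of $S\times S$ satisfies (\ref{moving}.1--2).\qed
\end{say}

\section{Proof of the main theorem}

We use the following property of the specialization maps, valid over any
regular local ring. They send the generic fiber of a section, or of a finite
flat scheme mapping to $X$, to its closed fiber.

\begin{say}[Reduction to smooth bases]\label{reduce}
Let a $K$-point or a closed point of $X_K$ be given. By Popescu's theorem
there is a morphism $\spec A\to S$, with $S$ smooth, affine and integral over
$V$, such that $X$ comes from a smooth proper $S$-scheme. We can take the
latter projective if $X$ is. We may also assume that the point comes from a
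section, or from a finite flat subscheme, over an open subset of $S$.
Let $s\in S$ be the image of the closed point. After shrinking $S$, all
fibers are SRC \cite[IV.3.11]{rcbook}.

Set $A_1=\o^h_{S,s}$ and let ${\mathfrak p}$ be the kernel of $A_1\to A$.
Suppose that, over the quotient field of $A_1$, the point is R-equivalent to
a section, or rationally equivalent to a combination of finite flat
$A_1$-schemes. Specialize along the regular local ring $(A_1)_{\mathfrak p}$
and extend scalars to $K$. We get the same relation on $X_K$.
\end{say}

\begin{say}[Proof of (\ref{main}.1)]
The map is surjective by Hensel's lemma. Take two sections whose reductions
are equal or are joined by a map $\p^1_k\to X_k$. Apply (\ref{lift}) with
$\cX=W=X$ and $C=\p^1$. The map $\cC_K\to\p^1_K$ has degree one, so it has a
section. This shows that the two $K$-points are R-equivalent. By induction on
the length of a chain, sections with R-equivalent reductions are R-equivalent
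over $K$.

It remains to prove that every $x\in X(K)$ is R-equivalent to a section.
By (\ref{reduce}) we may assume that $A=\o^h_{S,s}$ and that $x$ is defined
over the function field of $S$. Take $Z$, $\sigma$, $\rho$ and the arc
$\alpha$ from (\ref{moving}), and pull them back to $A$. Let $q\in X(k)$ be
the constant value of $\rho\circ\alpha$.

Let $Z^0$ be an affine neighborhood of $\sigma(s)$. Choose $y:Z^0\to\a^m$ such
that $(\rho,y)$ is \'etale on a neighborhood $U^0\subset U\cap Z^0$ of the
generic point of $\alpha$. Set
$$
W=X\times\p^m\quad\mbox{and}\quad\cX=Z^0\cup_{U^0}W .
$$
Truncating the power series $y\circ\alpha$ at a high order, we get a map
$f_0:\p^1_k\to\{q\}\times\p^m\subset W_k$. By (\ref{curves}.1) there is an
$f:\p^1_k\to\cX_k$ which equals $f_0$ outside $0$ and has $f(0)=\sigma(s)$.

Apply (\ref{lift}), with $\Gamma_0=\sigma$ and with $\Gamma_\infty\in W(A)$ any
lift of $f(\infty)$. As above, we get $F:\p^1_K\to\cX_K$ with
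$F(0)=\sigma_K$ and $F(\infty)\in W(A)$. The projection of $F$ to $X_K$ is
defined on $F^{-1}(W)$. It extends to a map $\p^1_K\to X_K$ which sends
$\infty$ to a section. On an \'etale neighborhood of $0$, the map $F$ lifts to
a map to $Z^0$ through $\sigma_K\in U$, and there the projection is given by
$\rho$. So $0$ is sent to $\rho(\sigma_K)=x$.\qed
\end{say}

For zero cycles, the role of (\ref{moving}) is played by a variant of Chow's
moving lemma. The proof is the classical one by projections \cite{roberts}.

\begin{lem}\label{chow}
Let $V$, $S$, $X$ and $s$ be as in (\ref{moving}). Assume that the residue
field $\kappa$ of $V$ is infinite, that $S$ is affine and that $X\to S$ is
projective. Then $\ch_0(X_\eta)$ is generated by the generic fibers of finite
flat $\o_{S,s}$-schemes with lci fibers, equipped with morphisms to $X$.
\end{lem}

\begin{proof}
If $s$ lies over the generic point of $V$, replace $V$ by its quotient field.
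Specializing $s$, we may assume that it is a closed point of $S_\kappa$.
Let $n$ and $r$ be the relative dimensions of $S$ and $X$ over $V$, so that
$\dim X_s=r-n$. Let $\bar X$ be the closure of $X$ in a projective space over
$V$.

Let $\Gamma\subset\bar X$ be the closure of a closed point of $X_\eta$, and
$\Gamma^\nu$ its normalization. We show that $[\Gamma_\eta]$ lies in the
subgroup described in the lemma, by induction on $\dim(\Gamma\cap X_s)$.
There is a closed set $\Sigma\subset\Gamma_\kappa$ of dimension $<n$ such that
$\Gamma^\nu\to\spec V$ is lci at all points over
$\Gamma_\kappa\setminus\Sigma$.

Take a linear projection $p:\bar X\to\p^r_V$ with general reduction. It is
finite, and its restriction to $X$ is flat and lci. Its \'etale locus
$X^{et}\subset X$ meets every component of $\Gamma\cap X_s$. Moreover, a
dimension count gives the following.
\begin{enumerate}
\item[$(**)$] There are only finitely many pairs of distinct geometric points
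$(y',y)\in\Gamma_\kappa\times X_s$ with $p(y')=p(y)$, and none of them has
$y'\in\Sigma$.
\end{enumerate}

For $g\in GL_{r+1}(V)$ let $\Gamma_g$ be the fiber product of
$g\circ p:\Gamma^\nu\to\p^r$ and $p:X\to\p^r$. It is finite over $X$, and flat
and lci over $\Gamma^\nu$. Its class in $\ch_0(X_\eta)$ does not depend on
$g$. For general $g$, its fiber over $s$ is finite and has no point over
$\Sigma$. It is then finite over $\o_{S,s}$ and lci of the same dimension,
hence flat with lci fibers. So the class of $\Gamma_1$ lies in our subgroup.

Over $X^{et}$ the diagonal splits off, giving
$\Gamma_1=\Gamma^\nu\amalg\Gamma'$. By $(**)$, the fiber of $\Gamma'$ over $s$
is finite and has no point over $\Sigma$. If $\Gamma\cap X_s$ is finite, it is
contained in $X^{et}$. The splitting then holds over $\o_{S,s}$, where
$\Gamma'$ is finite and flat with lci fibers as before, and we are done.
Otherwise, the support of the cycle $[\Gamma_1]-[\Gamma]$ meets $X_s$ inside
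the union of a finite set and $(\Gamma\cap X_s)\setminus X^{et}$.
The induction hypothesis applies to its components which dominate $S$.
\end{proof}

\begin{say}[Proof of (\ref{main}.2)]
Call a finite lci $k$-scheme with a morphism to $X_k$ a {\it cluster}.
Every cluster lifts to a finite flat $A$-scheme with a morphism to $X$:
lift the equations, and then use the smoothness of $X$. Closed points are
clusters, so the specialization map is surjective.

For injectivity we may assume that the residue field of $V$ is infinite.
Indeed, if it is finite, pass to a tower of unramified extensions of $V$ of
$\ell$-power degrees, and to the corresponding tower of finite \'etale local
$A$-algebras. The result over their union shows that every element of the
kernel is killed by a power of $\ell$. Then use two different primes $\ell$.

For a cluster $\Gamma$, let $\lambda(\Gamma)\in\ch_0(X_K)$ be the class of the
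generic fiber of a lift. By (\ref{lift}), if a cover $C$ maps to $X_k$, then
any lifts of $C_0$ and $C_\infty$ have the same class.

\smallskip
{\it Step 1: $\lambda(\Gamma)$ does not depend on the lift.}
Embed $\Gamma$ in $Y=X_k\times\p^m$ with $m\geq1$, and set $r=\dim Y$.
Take general forms $F_1,\dots,F_r$ of large degree vanishing on $\Gamma$, and
a general form $G$ of the same degree. By Bertini's theorem,
$C=(F_1=\cdots=F_{r-1}=0)$ is an lci curve which is smooth outside $\Gamma$.
The function $F_r/G$ makes it a cover, with $C_\infty$ \'etale and
$C_0=\Gamma\amalg\Gamma'$. Now fix lifts of $\Gamma'$ and $C_\infty$, and vary
the lift of $\Gamma$.

\smallskip
{\it Step 2: $\lambda(\Gamma)$ depends only on the cycle of $\Gamma$ on $X_k$.}
The normalization of the above $C$ is also a cover. Its fibers over $0$ and
$\infty$ are the same, except that $\Gamma$ is replaced by a divisor
$\sum e_iq_i$ with the same cycle on $X_k$. So we may assume that $\Gamma$ is
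the divisor $eq$ on a regular curve.

Write it locally as $f_1=\cdots=f_{l-1}=f_l^e=0$ in $\a^l_k$, where the $f_i$
generate the ideal of $q$. Lifting the $f_i$ shows that
$\lambda(\Gamma)=e\lambda(q)$. Let $p\in X_k$ be the image of $q$. The
extension $k(q)/k(p)$ is a tower of simple extensions, so $q$ has a lift which
is finite and flat over a lift of $p$. Thus
$\lambda(q)=[k(q):k(p)]\lambda(p)$. We conclude that $\lambda$ is a
homomorphism on zero cycles.

\smallskip
{\it Step 3: $\lambda$ respects rational equivalence.}
Let $C\subset X_k\times\p^1$ be an integral curve which dominates $\p^1$.
By \cite[1.6]{fulton} we must show that $\lambda[C_0]=\lambda[C_\infty]$.
If $C\to\p^1$ is separable, its normalization is a cover and we are done.

In general, set $d=\dim X_k$ and intersect $d$ general hypersurfaces of large
bidegree $(e,e)$ containing $C$. We get a curve $C'$ with finite fibers over
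$0$ and $\infty$. It contains $C$ with multiplicity one, and by Bertini's
theorem its other horizontal components are separable over $\p^1$.
Both $C'_0$ and $C'_\infty$ lift to complete intersections of $d$
hypersurfaces of degree $e$ in $X$. Hence
$\lambda[C'_0]=\lambda[C'_\infty]$. Subtracting the separable components
gives the claim.

\smallskip
We have constructed a right inverse $\lambda:\ch_0(X_k)\to\ch_0(X_K)$ of the
specialization map. It is surjective by (\ref{chow}) and (\ref{reduce}).
Therefore both maps are isomorphisms.\qed
\end{say}

\end{document}
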